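\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\ird{\int_{\R^N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the phase transition in a kinetic flocking
  model of Cucker-Smale type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Barbaro, Ca\~nizo, Carrillo and Degond proved that a kinetic model
  of self-propelled, aligning individuals has only a disordered
  equilibrium when the noise is strong, and has ordered equilibria
  with mean speed tending to one as the noise vanishes. We give a
  short proof of their theorem, in every dimension and for every
  strength of self-propulsion. The first statement follows from one
  integration by parts and the inequality $\tanh x\le x$, $x\ge0$.
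  The second follows from one change of variables and the
  intermediate value theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

A group of animals whose members copy each other's velocity can select
a common direction without any leader, provided the copying is
accurate enough. Two standard descriptions of this behavior are the
Vicsek model \cite{Vicsek}, in which all individuals have the same
speed, and the Cucker-Smale model \cite{CS}, in which the speed is
free. For the spatially homogeneous kinetic Vicsek model, the passage
from order to disorder as the noise grows is described in \cite{FL}.

Adding noise and a preferred speed to the Cucker-Smale model leads, in
the spatially homogeneous case, to the equation
\begin{equation}\label{E:main}
  \partial_t f=\nabla_v\cdot\big(\alpha(|v|^2-1)vf+(v-u_f)f
  +D\nabla_v f\big),
  \qquad u_f=\ird vf\,dv,
\end{equation}
for a probability density $f(t,\cdot)$ on $\R^N$. The parameter
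$\alpha>0$ measures self-propulsion and $D>0$ measures noise. Barbaro,
Ca\~nizo, Carrillo and Degond \cite[Theorem 2.1]{BCCD} showed that
\eqref{E:main} has a phase transition in any dimension. They reduce
the problem to a scalar equation $H(u,D)=0$ for the mean speed $u$.
For large $D$ they exclude positive roots by estimating a derivative
in $u$ over three regions of velocity space. For small $D$ they
develop a multidimensional Laplace expansion with higher order terms,
use it to extend $H$ as a $\mathcal C^1$ function up to $D=0$, and
apply the implicit function theorem.

Other approaches are known. In dimension one, Herrmann and Tugaut
\cite[Proposition 3.1]{HT} obtain the ordered states from a Laplace
expansion and the intermediate value theorem on a shrinking interval,
and the full phase diagram is given in \cite{Tugaut}; see also
\cite{Alecio}. In any dimension, Li \cite[Section 2]{Li} proves that
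ordered states exist exactly below a threshold
$D_*\in(\frac1{N+2},\frac1N)$ and are unique up to rotation. That
argument uses relations between radial moments to find the sign of
$\partial_uH(0,D)$, and then treats $u>0$ by a differential inequality
if $N=1$ and by a comparison in polar coordinates if $N\ge2$. The
limit of the mean speed as $D\to0$ is not part of this classification.
Bostan and Carrillo \cite[Section 2]{BC} find the sign of $H$ for
small noise and general radial potentials. They rescale around the
minimum point of the effective potential, which depends on $u$, and
use dominated convergence. The domination comes from a convexity
hypothesis, which for \eqref{E:main} means $\alpha<1$. For small-noise
equilibria of related equations and for convergence in time, see
\cite{Li,MR,Surin}.

The goal of this note is to prove the theorem of \cite{BCCD} directly,
without using any of these results. We rely on two observations.

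For large noise, the mean speed of an equilibrium is unchanged if it
is computed with the weight $2-|v|^2$. This weight discards large
velocities, and the textbook argument for the Curie-Weiss equation
$m=\tanh(m/D)$ then applies as if the velocities were bounded. We need
no moment estimate and no derivative of $H$. The integration by parts
behind this observation is the one in \cite[Section 2.1]{BCCD}.

For small noise, we rescale the velocity \emph{and} the mean velocity
around the same fixed unit vector. The alignment term then provides a
dominating Gaussian for every $\alpha>0$, so there is no minimum point
to locate, no tail to estimate and no expansion to carry out. This
step combines the rescaling used in \cite{BC} with the shrinking
interval used in \cite{HT}. As far as we know, this combination and
the use of the weight $2-|v|^2$ are new.

Section \ref{S:main} contains the theorem and its proof. Section
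\ref{S:further}, which is not needed for the theorem, shows that the
same two formulas also give Li's bound $1/N$ and the slope of the
ordered branch computed in \cite{BCCD}. Section \ref{S:conclusion}
concludes, and Appendix \ref{S:appendix} recalls why stationary
solutions have exponential form.

\section{Phase Transition: Stationary States and Their Mean Speed}
\label{S:main}

Fix $N\ge1$ and $\alpha>0$. For $\bar u\in\R^N$ let
\begin{equation}\label{E:gibbs}
  f_{\bar u}(v)=\frac1Z\exp\left(-\frac1D\Big[
  \frac\alpha4\big(|v|^2-1\big)^2+\frac12|v-\bar u|^2\Big]\right),
\end{equation}
where $Z=Z(\bar u,D)>0$ makes the mass equal to one. These are the
densities of \cite{BCCD}, since the bracket differs from
$\alpha\frac{|v|^4}4+(1-\alpha)\frac{|v|^2}2-\bar u\cdot v$ by a term
independent of $v$. They satisfy
\begin{equation}\label{E:grad}
  -D\nabla_vf_{\bar u}=\big(\alpha(|v|^2-1)v+v-\bar u\big)f_{\bar u}.
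\end{equation}
It is standard that the stationary probability densities of
\eqref{E:main} are exactly those $f_{\bar u}$ whose mean is $\bar u$
(see Appendix \ref{S:appendix}).

After an orthogonal change of coordinates we may take $\bar u=ue_1$
with $u\ge0$, and we then write $f_u$ for $f_{ue_1}$. This density is
even in each of $v_2,\dots,v_N$, so it is stationary if and only if
\begin{equation}\label{E:H}
  H(u,D):=\ird(v_1-u)f_u(v)\,dv=0.
\end{equation}
By symmetry, $u=0$ is a root for every $D$. The result to be proved is
the following.

\begin{thm}{\bf (Phase Transition, \cite[Theorem 2.1]{BCCD})}
  \label{T:main}
  Let $N\ge1$ and $\alpha>0$.
  \begin{enumerate}
  \item For all sufficiently small $D$ there is $u(D)>0$ such that
    $f_{\bar u}$ with $\bar u=(u(D),0,\dots,0)$ is a stationary
    solution of \eqref{E:main}, and $|u(D)-1|<\sqrt D$. In
    particular,
    $$\lim_{D\to0}u(D)=1.$$
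  \item For $D\ge1$, the symmetric density $f_0$ is the only
    stationary solution of \eqref{E:main}.
  \end{enumerate}
\end{thm}

The statement in \cite{BCCD} has no rate in the first part and has
``$D$ large enough'' in the second. Lemma \ref{L:large} below proves
the second part, and Lemma \ref{L:small} proves the first.

\subsection{$D\ge1$ Case: Only the Disordered State}

\begin{lem}\label{L:large}
  If $H(u,D)=0$ for some $u>0$, then $D<1$.
\end{lem}

\begin{proof}
  Integrating the first component of \eqref{E:grad} over $\R^N$ gives
  $$\alpha\ird v_1(1-|v|^2)f_u\,dv=H(u,D)=0.$$
  Since also $\int v_1f_u\,dv=u$, we get
  \begin{equation}\label{E:weight}
    u=\ird v_1\,(2-|v|^2)\,f_u\,dv.
  \end{equation}
  Now $f_u(v)=e^{uv_1/D}E(v)$ with $E$ even. For an odd polynomial $g$
  we therefore have $\int gf_u\,dv=\int g\tanh(uv_1/D)f_u\,dv$, both
  sides being equal to $\int g\sinh(uv_1/D)E\,dv$. We apply this to
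  \eqref{E:weight} and use $0\le v_1\tanh(uv_1/D)\le u|v|^2/D$. With
  $x_+=\max(x,0)$, this yields
  $$
    u=\ird v_1\tanh\Big(\frac{uv_1}D\Big)(2-|v|^2)\,f_u\,dv
    \le\frac uD\ird|v|^2(2-|v|^2)_+\,f_u\,dv<\frac uD,
  $$
  because $|v|^2(2-|v|^2)=1-(|v|^2-1)^2<1$ almost everywhere.
\end{proof}

\subsection{$D\to0$ Case: Ordered States}

\begin{lem}\label{L:small}
  For all sufficiently small $D$, the function $H(\cdot,D)$ has a root
  in $(1-\sqrt D,1+\sqrt D)$.
\end{lem}

\begin{proof}
  Let $\varepsilon=\sqrt D<1$ and $|s|\le1$. Substituting
  $u=1+\varepsilon s$ and $v=e_1+\varepsilon z$ in \eqref{E:gibbs} and
  \eqref{E:H} gives $H(u,D)=Z^{-1}\varepsilon^{N+1}J(s,\varepsilon)$,
  where
  \begin{equation}\label{E:J}
    J(s,\varepsilon):=\ird(z_1-s)\exp\Big(
    -\alpha\big(z_1+\tfrac\varepsilon2|z|^2\big)^2
    -\tfrac12|z-se_1|^2\Big)\,dz.
  \end{equation}
  For all real $s$ and $\varepsilon$ the exponential is at most
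  $e^{-|z-se_1|^2/2}\le e^{s^2/2-|z|^2/4}$. Hence $J$ is continuous on
  $\R^2$ by dominated convergence.

  At $\varepsilon=0$ the exponential is a positive multiple of a
  Gaussian density under which $z_1$ has mean $s/(1+2\alpha)$. Thus
  $J(s,0)$ has the sign of $s/(1+2\alpha)-s$, which is the sign of
  $-s$. It follows that
  $$J(-1,\varepsilon)>0>J(1,\varepsilon)$$
  for all small $\varepsilon$, and so $J(\cdot,\varepsilon)$ vanishes
  somewhere in $(-1,1)$.
\end{proof}

Taking $u(D)$ to be, say, the smallest such root completes the proof
of Theorem \ref{T:main}.

\section{Further Results}
\label{S:further}

We now recover two known refinements of Theorem \ref{T:main} from
\eqref{E:weight} and \eqref{E:J}.

\subsection{The role of the dimension}

Averaging over spheres instead of pairs $\{v,-v\}$ gives the bound
found in \cite{Li}.

\begin{lem}
  If $H(u,D)=0$ for some $u>0$, then $D<1/N$.
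\end{lem}

\begin{proof}
  The inequality $\tanh x\le x$ is replaced by its spherical version,
  familiar from the Vicsek model \cite{FL}. For $\kappa>0$, the
  divergence theorem on the unit ball and symmetry give
  $$
    0<\int_{\S^{N-1}}\omega_1e^{\kappa\omega_1}\,d\omega
    =\kappa\int_0^1\rho^{N-1}\int_{\S^{N-1}}
    \cosh(\kappa\rho\,\omega_1)\,d\omega\,d\rho
    \le\frac\kappa N\int_{\S^{N-1}}e^{\kappa\omega_1}\,d\omega.
  $$
  Using this in \eqref{E:weight} on each sphere $|v|=r$, with
  $\kappa=ur/D$, we obtain
  \[
    u\le\frac u{ND}\ird|v|^2(2-|v|^2)_+\,f_u\,dv<\frac u{ND}.
    \qedhere
  \]
\end{proof}

\subsection{The ordered branch near $D=0$}

The argument in \cite{BCCD} yields more than the theorem states: the
roots near $u=1$ form a $\mathcal C^1$ curve, whose slope at $D=0$ is
computed there. Nothing of this is lost by using \eqref{E:J}.

\begin{lem}
  The function $u(D)$ in Theorem \ref{T:main} can be chosen of class
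  $\mathcal C^1$ on an interval $[0,D_0)$, with
  $$
    u(D)=1-\frac12\Big(N-1+\frac3{1+2\alpha}\Big)D+\mathcal O(D^2).
  $$
\end{lem}

\begin{proof}
  Every derivative of the integrand of \eqref{E:J} in
  $(s,\varepsilon)$ is a polynomial times the same exponential, so $J$
  is smooth on $\R^2$. The substitution $z\mapsto-z$ shows that
  $J(-s,-\varepsilon)=-J(s,\varepsilon)$. Let
  $\gamma(z)=e^{-\alpha z_1^2-|z|^2/2}$, $c=\int\gamma\,dz$ and
  $\sigma=1/(1+2\alpha)$. Under $\gamma/c$ the coordinates are
  independent centered Gaussians with variances $\sigma,1,\dots,1$.
  Therefore
  \begin{align*}
    \partial_sJ(0,0)&=\ird(z_1^2-1)\,\gamma\,dz=-2\alpha\sigma c,\\
    \partial_\varepsilon J(0,0)&=-\alpha\ird z_1^2|z|^2\,\gamma\,dz
    =-\alpha\sigma c\,(3\sigma+N-1).
  \end{align*}
  By the implicit function theorem, the zeros of $J$ near $(0,0)$ form
  a smooth curve $s=s(\varepsilon)$ with
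  $s'(0)=-\frac12(3\sigma+N-1)$. By local uniqueness $s$ is odd, so
  $s(\varepsilon)=s'(0)\varepsilon+\mathcal O(\varepsilon^3)$. Then
  $u(D)=1+\sqrt D\,s(\sqrt D)$ has the stated expansion, and
  $u'(D)=\frac12\big(s(\varepsilon)/\varepsilon+s'(\varepsilon)\big)$
  tends to $s'(0)$ as $\varepsilon=\sqrt D\to0$.
\end{proof}

\section{Conclusion}
\label{S:conclusion}

The phase transition of \cite{BCCD} can be read from two exact
formulas. Identity \eqref{E:weight} rules out ordered states for large
noise, and the rescaled integral \eqref{E:J} produces them for small
noise. Neither argument distinguishes cases according to $N$ or
$\alpha$. We have not addressed the uniqueness of the threshold, the
uniqueness of the ordered state up to rotation, or stability. These
questions go beyond Theorem \ref{T:main} and are treated in
\cite{Li,Surin}.

\appendix

\section{The form of the stationary solutions}
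\label{S:appendix}

In \cite{BCCD,Li} the form \eqref{E:gibbs} is deduced from the
dissipation of the free energy. For completeness we include the
classical cutoff argument, which needs no decay assumption. By a
stationary solution we mean a probability density $f$ with finite
first moment for which the right-hand side of \eqref{E:main} vanishes
in the sense of distributions.

If $f_{\bar u}$ has mean $\bar u$, it is stationary by \eqref{E:grad}.
Conversely, let $f$ be stationary and put $\bar u=u_f$. Then $f$
solves a linear elliptic equation with smooth coefficients, so it is
smooth. By \eqref{E:grad}, the function $h=f/f_{\bar u}\ge0$ satisfies
$\nabla\cdot(f_{\bar u}\nabla h)=0$. Testing against $\chi^2/(1+h)$
with $\chi\in\mathcal C_c^\infty(\R^N)$, and writing $w=\log(1+h)$, we
find
$$
  \ird\chi^2|\nabla w|^2f_{\bar u}\,dv
  =2\ird\chi\,\nabla w\cdot\nabla\chi\,f_{\bar u}\,dv.
$$
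By the Cauchy-Schwarz inequality, the left-hand side is at most
$4\|\nabla\chi\|_\infty^2$. Choose $\chi=1$ on $\{|v|\le R\}$ with
$|\nabla\chi|\le1/R$ and let $R\to\infty$. This gives $\nabla w=0$, so
$h$ is constant. Both densities have mass one, and therefore
$f=f_{\bar u}$.

\end{document}
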